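# The exact Walsh transform of Mesnager's functions, and bent functions from curves of genus one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Han, Wang, Zhang and Qi proved that, for even $m$, Mesnager's binomial on $\mathbb F_{2^{2m}}$ is bent when an associated Kloosterman sum equals 4. We compute every Walsh coefficient of this binomial for all values of its parameters. This gives the full value distribution, an explicit dual, and a formula conjectured by Flori. We then extend the bentness criterion to all smooth double covers of the line of genus one, obtaining bent functions inequivalent to Mesnager's. We also prove that Mesnager's functions are never hyper-bent for even $m\ge4$. No computer calculation is used.

## 1. Introduction

Throughout, $m$ is even, $q=2^m$ and $k=\mathbb F_q$. The absolute traces of $\mathbb F_{q^2}$, $k$ and $\mathbb F_4$ are $\operatorname{Tr}$, $\operatorname{tr}$ and $\operatorname{tr}_4$. Put $\psi(x)=(-1)^{\operatorname{tr}x}$, $\bar x=x^q$ and $U=\{u\in\mathbb F_{q^2}:u\bar u=1\}$.

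A Boolean function $f$ on $\mathbb F_{q^2}$ has Walsh transform $W_f(c)=\sum_x(-1)^{f(x)+\operatorname{Tr}(cx)}$. It is *bent* if $W_f=q(-1)^{\tilde f}$ for a Boolean function $\tilde f$, its *dual*. It is *hyper-bent* if $f(x^d)$ is bent for every $d$ prime to $q^2-1$.

For $a\in k^*$ let $K(a)=1+\sum_{x\in k^*}\psi(ax+1/x)$. The values of $K$ are exactly the multiples of 4 in $[1-2\sqrt q,1+2\sqrt q]$ [5]. We also use the standard identities $K(a^2)=K(a)$ and
$$\sum_{v\in k^*}\psi(a(v+v^{-1}))=K(a)-1,\qquad \sum_{u\in U}\psi(a(u+u^{-1}))=1-K(a).\tag{1}$$

Mesnager's functions are
$$f_{a,b}(x)=\operatorname{Tr}(ax^{q-1})+\operatorname{tr}_4\big(bx^{(q^2-1)/3}\big),\qquad a\in\mathbb F_{q^2}^*,\ b\in\mathbb F_4^*.$$
Every $a'\in\mathbb F_{q^2}^*$ equals $au^{q-1}$ with $a\in k^*$ and $u\in U$. Then $f_{a',b}(x)=f_{a,b}(ux)$ and $K(a'^{\,q+1})=K(a)$. We therefore assume $a\in k^*$.

### Previous results

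For odd $m$, Mesnager [7, 8] proved that $f_{a,b}$ is bent exactly when $K(a)=4$. In that case $f_{a,b}$ is constant on the cosets of $k^*$, as are the Dillon-like functions of later work such as [12]. This fails for even $m$, where the best results I know are the following.

* Mesnager [7, 8] showed that $K(a)=4$ is necessary for bentness.
* For $m\equiv2\pmod4$, Flori [4] evaluated $W_{f_{a,b}}(c)$ for $c\in k$. For such $m$ and $K(a)\equiv1\pmod 3$, he conjectured that $W_{f_{a,b}}(c)=\frac{4-K(a)}3\pm q$ for all $c\ne0$.
* Tang, Han, Wang, Zhang and Qi [11] proved that $K(a)=4$ is sufficient. Their computer-assisted proof determines $W_{f_{a,b}}(c)$ modulo $2q$, which does not distinguish $q$ from $-q$. They checked that these functions are not hyper-bent for $m=4,6,8,10$ and conjectured this in general. The same statement is remarked without proof in [4].

### New results

For $s\in k^*$ let $h(s)=1$ if $s$ is a cube and $h(s)=-1$ otherwise. Choose $\beta\in k^*$ with $\beta^{(q-1)/3}=b$. Let $\delta=\delta(a)$ be the unique integer such that
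$$|\delta|\le2,\qquad \delta\equiv K(a)-1\pmod 3,\qquad \delta\text{ is odd}\iff a\text{ is not a cube}.$$
Its existence is part of Lemma 8. For $x\in\mathbb F_{q^2}^*$ put
$$\varepsilon(x)=(-1)^{\operatorname{Tr}(ax^{q-1})},\qquad \Pi(x)=a^{-1}x^{2q-1}+ax^{4q-3}+ax^{5-4q},$$
and set $\Pi(0)=0$.

**Theorem 1.** Let $a\in k^*$, $b\in\mathbb F_4^*$, $W=W_{f_{a,b}}$ and $\Delta=(4-K(a))/3$. Then $W(0)=q-(q-1)\Delta$, and
$$W(\Pi(x))=\Delta+q(-1)^{f_{a,b^2}(x)}+q\delta\left(h\Big(\frac{x\bar x}{a\beta}\Big)+\frac13\right)\qquad(x\neq0),$$
$$W(c)=\Delta-\frac q3\,\varepsilon(c)\qquad(c\notin\Pi(\mathbb F_{q^2})).$$
If $K(a)\equiv1\pmod3$, then $\delta=0$ and $\Pi$ permutes $\mathbb F_{q^2}$. In particular, if $K(a)=4$, then $f_{a,b}$ is bent with dual
$$\tilde f_{a,b}=f_{a,b^2}\circ\Pi^{-1}.$$

This contains the theorem of [11]. It also proves Flori's formula, for every even $m$.

**Corollary 2.** Write $K=K(a)$ and let $c$ run over $\mathbb F_{q^2}^*$. If $K\equiv1\pmod3$, then $W(c)=\Delta\pm q$ occurs $\frac{q-1}2\big(q+1\pm\frac{K-1}3\big)$ times.

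Otherwise define $\eta=\pm1$ by $\eta\equiv K-1\pmod3$, and put $n_\pm=\frac{q-1}2\big(q+1\mp\eta(K-1)\big)$. Then $W(c)=\Delta+\eta q(\frac13+2j)$, with the following frequencies.

| | $j=-2$ | $j=-1$ | $j=0$ | $j=1$ |
|---|---|---|---|---|
| $a$ not a cube | $0$ | $n_+/3+n_-/9$ | $2n_+/3+7n_-/9$ | $n_-/9$ |
| $a$ a cube | $n_-/27$ | $n_+/3$ | $2n_+/3+8n_-/9$ | $2n_-/27$ |

The criterion $K(a)=4$ is one case of a general criterion. Let $V$ be a two-dimensional $k$-space with a nonzero alternating form $\langle\ ,\ \rangle$. On $V$ we write $\widehat\Phi(c)=\sum_v\Phi(v)\psi(\langle c,v\rangle)$ and $W_f=\widehat{(-1)^f}$. A *punctured line* is a set $k^*v$ with $v\ne0$.

**Theorem 3.** Let $N\ne0$ and $H$ be forms of degrees 2 and 4 on $V$ such that the curve $C:Y^2+NY=H$ in the weighted projective plane $\mathbb P(1,1,2)$ is smooth. For $b\in\mathbb F_4^*$ define
$$f(v)=\operatorname{tr}\frac{H(v)}{N(v)^2}+\operatorname{tr}_4\big(bN(v)^{(q-1)/3}\big)\qquad\text{when }N(v)\ne0.$$
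Let $(-1)^f$ be any sign $\sigma_0$ at $0$, and any constant signs $\sigma_1,\dots,\sigma_r$ on the $r\le2$ punctured lines where $N$ vanishes. Put
$$S=\#C(k)-q-1,\qquad \Delta=\sigma_0-(\sigma_1+\dots+\sigma_r)+S/3.$$
If $3\mid S$, then $W_f(c)=\Delta\pm q$ for every $c\ne0$. If $\Delta=0$, then $f$ is bent. For $m\ge4$, $f$ is bent only if $\Delta=0$.

A quadratic form $N$ is irreducible, split, or a square. Mesnager's functions come from the first case, and the other two cases give further families.

**Corollary 4.** Let $m\ge4$, $a\in k^*$, $b\in\mathbb F_4^*$, $\lambda\in k$ and $\nu\in\{0,1\}$. Read $1/0$ as $0$.

**(A)** The function $f_{a,b}$ is bent if and only if $K(a)=4$.

**(B)** The function on $k^2$ given by
$$\operatorname{tr}\Big(a\Big(\frac xy+\frac yx\Big)\Big)+\operatorname{tr}_4\big(b(xy)^{(q-1)/3}\big)+\nu(x^{q-1}+y^{q-1})$$
is bent if and only if $K(a)=4-12\nu$.

**(C)** The function on $k^2$ given by
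$$\operatorname{tr}\Big(\frac{x^3}{y^3}+\lambda\frac xy\Big)+\operatorname{tr}_4\big(by^{(q-1)/3}\big)$$
is bent if and only if $\operatorname{Tr}_{k/\mathbb F_4}(\lambda)\ne0$.

Both values $4$ and $-8$ in (B) occur for every even $m\ge6$, by [5].

**Theorem 5.** For $m\ge4$ and all $a\in\mathbb F_{q^2}^*$, $b\in\mathbb F_4^*$, the function $f_{a,b}(x^{2q-1})$ is not bent. Hence $f_{a,b}$ is not hyper-bent.

Two Boolean functions are *equivalent* if they differ by an invertible affine substitution and the addition of an affine function.

**Theorem 6.** Let $m\ge8$. No function of type (B) is equivalent to one of type (A). No function of either type is equivalent to a Maiorana–McFarland function, or to a function on $k^2$ that is constant on punctured lines.

The idea behind Theorems 1 and 3 is to attach a plane cubic to each frequency $c$. The Walsh coefficient at $c$ is then read off from a flex of that cubic.

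## 2. Two character sums

Fix a character $\chi$ of $k^*$ of order 3, and set $\chi^{\pm1}(0)=0$. On $k^*$ we have
$$3h=2\chi+2\chi^{-1}-1=4\operatorname{Re}\chi-1.\tag{2}$$
Let $G=\sum_x\chi(x)\psi(x)$. The substitution $x\mapsto x^2$ shows that $\chi^{-1}$ has the same Gauss sum. Hence $G$ is real, $G^2=q$, and
$$\sum_{t\in k}\chi^{\pm1}(t)\psi(tw)=G\chi^{\mp1}(w)\qquad(w\in k).\tag{3}$$

**Lemma 7.** For $L,N,M\in k$ with $(L,N)\neq(0,0)$,
$$\sum_{z\in k}\chi(Lz^2+Nz+M)=G\,\chi^{-1}(LN)\,\psi(LM/N^2),$$
where the right side means $0$ if $LN=0$.

*Proof.* By (3), the left side is $G^{-1}\sum_{t\ne0}\chi^{-1}(t)\psi(tM)\sum_z\psi(tLz^2+tNz)$. The inner sum is $q$ if $L=tN^2$, and $0$ otherwise. ∎

The next lemma is known. Part (i) is due to Carlitz [1]. Part (ii) is a binary form of an identity of Duke and Iwaniec [3]; compare [4]. We include the short proofs.

**Lemma 8.** For $a\in k^*$ and $\lambda\in k$ let $s(a,\lambda)=\sum_{t\in k}\psi(at^3+\lambda t)$.

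(i) If $a$ is not a cube, then $s(a,\lambda)^2=q$. If $a$ is a cube, then $s(a,\lambda)^2\in\{0,4q\}$. Moreover, $s(1,\lambda)=0$ if and only if $\operatorname{Tr}_{k/\mathbb F_4}(\lambda)\ne0$.

(ii) The integer $\delta(a)$ exists, and
$$\sum_{v\in k^*}\chi^{-1}(v)\psi(a(v+v^{-1}))=s(a,a)=-G\,\delta(a).$$

*Proof.* (i) Squaring gives $s(a,\lambda)^2=q\sum_{u\in R}\psi(au^3+\lambda u)$, where $R=\{u\in k:au^4=u\}$. The summand is a character of the additive group $R$. This group has order 4 if $a$ is a cube and order 1 otherwise. For $a=1$ we have $R=\mathbb F_4$, and $\psi(u^3)=1$ on $R$.

(ii) We claim that for $w\in k$,
$$\#\{t\in k:t^3+t=w\}=1+\sum_{v\in k^*,\ v+1/v=w}\chi^{-1}(v).$$
For $w=0$ both sides equal 2. Otherwise $w=v+1/v$ with $1\ne v\in k^*\cup U$. The three distinct roots of $t^3+t=w$ are $y+1/y$ with $y^3=v$, and such a root lies in $k$ exactly when $y\in k^*\cup U$. If $v\in U$, there is one such $y$, because $3\nmid q+1$. If $v\in k^*$, there are $1+\chi(v)+\chi^{-1}(v)$. This proves the claim. Multiplying it by $\psi(aw)$ and summing over $w$ gives the first equality.

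By (i), $-s(a,a)/G$ is an integer in $[-2,2]$, and it is odd exactly when $a$ is not a cube. Reduce modulo $1-e^{2\pi i/3}$. Then $G\equiv-1$, and $s(a,a)\equiv K(a)-1$ by the first equality and (1). So $-s(a,a)/G$ has the defining properties of $\delta(a)$. ∎

## 3. The cubic character sum of a plane cubic

Let $F$ be a ternary cubic form over $k$ defining a smooth curve $E$. Put
$$\Sigma(F)=\sum_{P\in\mathbb P^2(k)}\chi(F(P)).$$
On the tangent line at a rational flex, $F$ restricts to $\kappa\ell^3$, where $\ell$ is a $k$-linear form and $\kappa\in k^*$. We call $\kappa$ the *constant* of the flex. It is defined up to cubes.

The following result is suggested by the classical fact that the 27 lines of the surface $w^3=F$ lie over the nine flex tangents. The proof does not use that fact.

**Proposition 9.**

(i) Suppose $j(E)=a^{-4}$ with $a\in k^*$, and $E$ has a rational flex with constant $\kappa$. Then $\#E(k)=q+1-e(K(a)-1)$ for a unique sign $e$, and
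$$\Sigma(F)=q\chi(\kappa)\tau,\qquad\text{where }\tau=1+e\,\delta(a)\chi^{-1}(a).$$
Moreover, $E$ has at most $|\tau|^2$ rational flexes.

(ii) Suppose $\#E(k)\equiv q+1\pmod3$, with $j(E)$ arbitrary. Then $E$ has exactly one rational flex, and its constant $\kappa$ satisfies $\Sigma(F)=q\chi(\kappa)$.

*Proof.* Suppose $E$ has a rational flex. Move it to $(0:1:0)$, with tangent $z=0$ and $F(x,y,0)=\kappa x^3$. The coefficient of $y^2z$ is nonzero by smoothness, and rescaling $z$ makes it $\kappa$. So $F$ is $\kappa$ times a Weierstrass form.

Changes of Weierstrass coordinates are linear and multiply this form by sixth powers. By [10, Appendix A, Proposition 1.1], we may therefore assume that $F(x,y,1)/\kappa$ is
$$y^2+xy+x^3+a_2x^2+a^4\quad(j=a^{-4})\qquad\text{or}\qquad y^2+a_3y+x^3+a_4x+a_6\quad(j=0),$$
with $a_3\ne0$ in the second case. In both cases the line $z=0$ contributes $q\chi(\kappa)$ to $\Sigma(F)$.

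(i) Counting solutions in $y$ gives $\#E(k)=q+1+\psi(a_2)(K(a)-1)$. Since $K(a)\ne1$, this forces $e=-\psi(a_2)$. Apply Lemma 7 to the sum over $y$, then put $x=av$ and use Lemma 8(ii):
$$\frac{\Sigma(F)}{\chi(\kappa)}=q+G\psi(a_2)\sum_{x\ne0}\chi^{-1}(x)\psi(x+a^2/x)=q+qe\,\delta(a)\chi^{-1}(a).$$

The rational flexes form the group $E(k)[3]$, which has order 1, 3 or 9. Also $\#E(k)\equiv2-e\delta\pmod3$. There are three cases.

* If $e\delta\in\{0,1,-2\}$, then $3\nmid\#E(k)$ and $|\tau|=1$.
* If $e\delta=2$, then $a$ is a cube and $|\tau|^2=9$.
* If $e\delta=-1$, then $a$ is not a cube and $|\tau|^2=3$. Suppose there were nine rational flexes. Then the 3-division polynomial $x^4+x^3+a^4$ would have four roots in $k^*$. Their reciprocals satisfy $a^4t^4+t+1=0$, so the difference $d$ of two reciprocals satisfies $a^4d^3=1$. This makes $a$ a cube, a contradiction.

(ii) Since $\#E(k)\equiv2\pmod3$, the set $E(k)$ is nonempty. Choose an origin in it. There is a point $Z\in E(k)$ such that three points are collinear exactly when their sum is $Z$. The flexes are the solutions of $3Q=Z$. As $3\nmid\#E(k)$, exactly one solution is rational.

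If $j\ne0$, then (i) applies with $3\mid K(a)-1$, so $\delta(a)=0$. If $j=0$, put
$$s=\#E(k)-q-1=\sum_x\psi\big((x^3+a_4x+a_6)/a_3^2\big).$$
Lemma 7 gives $\Sigma(F)/\chi(\kappa)=q+G\chi^{-1}(a_3)s$. By Lemma 8(i), $s^2\in\{0,q,4q\}$. Since $3\mid s$, we get $s=0$. ∎

## 4. From Walsh coefficients to plane cubics

We work in the setting of Theorem 3. When $N(v)\neq0$, put
$$\varepsilon(v)=\psi\big(H(v)/N(v)^2\big),\qquad\Phi(v)=\varepsilon(v)\chi^{-1}(N(v)).$$
Put $\varepsilon(v)=\Phi(v)=0$ when $N(v)=0$. Then $\varepsilon(tv)=\varepsilon(v)$ and $\Phi(tv)=\chi(t)\Phi(v)$ for $t\in k^*$. We write $\sum_{[v]}$ for a sum over representatives of the $q+1$ punctured lines. The curve $C$ has $1+\varepsilon(v)$ rational points over $[v]$, so $S=\sum_{[v]}\varepsilon(v)$.

Fix $c$ with $N(c)\ne0$. Put $L(v)=\langle c,v\rangle$ and $\rho=H(c)/N(c)^2$. The quartic form $H+\rho N^2$ vanishes at $c$, so it equals $LM$ for a cubic form $M$. Define a cubic form on $V\oplus k$ by
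$$F_c(v,z)=L(v)z^2+N(v)z+M(v).$$

**Lemma 10.** The curve $E_c:F_c=0$ is smooth, and it is birational to $C$ over the algebraic closure. Moreover,
$$\#E_c(k)=q+1+\varepsilon(c)S,\qquad\widehat\Phi(c)=\varepsilon(c)\Sigma(F_c).$$
If $F_c(v,z)=0$ with $v\in V$, $z\in k$ and $N(v)\neq0$, then $\varepsilon(v)=\varepsilon(c)$.

*Proof.* Where $L\ne0$, the substitution $Y=Lz$ identifies $E_c$ with $Y^2+NY=H+\rho N^2$. This curve becomes $C$ under $Y\mapsto Y+\mu N$, where $\mu^2+\mu=\rho$. At a point with $L=0$ and $v\ne0$ we have $\partial F_c/\partial z=N\ne0$. At the point $v=0$ the local equation has linear part $L\neq0$. So $E_c$ is smooth.

Over $[v]\ne[c]$ there are $1+\varepsilon(c)\varepsilon(v)$ rational points. There are two further points: one over $[c]$, and the point $v=0$. This gives the point count and the last assertion.

Finally, Lemma 7 and (3) give, respectively,
$$\Sigma(F_c)=G\sum_{[v]}\chi^{-1}(L(v)N(v))\,\varepsilon(v)\varepsilon(c),\qquad \widehat\Phi(c)=G\sum_{[v]}\Phi(v)\chi^{-1}(L(v)).$$
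These two sums differ by the factor $\varepsilon(c)$. ∎

**Proof of Theorem 3.** Define $g$ on $V$ by $g(0)=0$, by $g=-\varepsilon/3$ where $N\ne0$, and by $g=\sigma_i$ on the $i$-th punctured line where $N=0$. Where $N\neq0$ we have $(-1)^f=\varepsilon\,h(\beta N)$. By (2), it follows that on all of $V$,
$$(-1)^f=\sigma_0\mathbf 1_{\{0\}}+g+\tfrac43\operatorname{Re}\big(\chi^{-1}(\beta)\Phi\big).$$
The function $g$ is constant on punctured lines, and $\sum_{[v]}g(v)=\sigma_0-\Delta$. Hence $\widehat g(0)=(q-1)(\sigma_0-\Delta)$, and $\widehat g(c)=qg(c)-\sigma_0+\Delta$ for $c\ne0$. Also $\widehat\Phi(0)=0$. Therefore
$$W_f(0)=\sigma_0q-(q-1)\Delta,\tag{4}$$
$$W_f(c)=\Delta+qg(c)+\tfrac43\operatorname{Re}\big(\chi^{-1}(\beta)\widehat\Phi(c)\big)\qquad(c\ne0).\tag{5}$$

Suppose $3\mid S$. If $N(c)\ne0$, then Lemma 10 and Proposition 9(ii) give $\widehat\Phi(c)=q\varepsilon(c)\chi(\kappa_c)$, where $\kappa_c$ is the constant of the rational flex of $E_c$. By (2) and (5),
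$$W_f(c)=\Delta+q\,\varepsilon(c)\,h(\kappa_c/\beta).$$
These $c$ already exhaust Parseval's identity $\sum_c|\widehat\Phi(c)|^2=q^2\#\{v:N(v)\ne0\}$. So $\widehat\Phi(c)=0$ whenever $N(c)=0$, and (5) gives $W_f(c)=\Delta+q\sigma_i$ on the $i$-th punctured line. This proves the first assertion.

If $\Delta=0$, then $3\mid S$, so $f$ is bent by the first assertion and (4). Conversely, suppose $f$ is bent and $\Delta\ne0$. Then (4) gives $(q-1)\cdot3\Delta=6\sigma_0q$. Since $3\Delta$ is an integer, $q-1$ divides 6, so $m=2$. ∎

**Proof of Corollary 4.** A singular point of $C$ must satisfy $N=0$.

For (B), take $N=xy$ and $H=axy(x+y)^2$. At $(x,y,Y)=(0,1,0)$ the $x$-derivative of the equation is $a\ne0$. The other zero of $N$ is symmetric, so $C$ is smooth. Here $\sigma_0=1$, $\sigma_1=\sigma_2=(-1)^\nu$, and $S=K(a)-1$ by (1). Thus $3\Delta=K(a)-4+12\nu$.

For (A), take $V=\mathbb F_{q^2}$ and
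$$\langle c,v\rangle=\bar cv+c\bar v,\qquad N=v\bar v,\qquad H=av\bar v(v+\bar v)^2.\tag{6}$$
Over $\mathbb F_{q^2}$ this is the curve of (B), so it is smooth. Here $f=f_{a,b}$, $\sigma_0=1$, $r=0$, and $S=1-K(a)$ by (1). Thus $3\Delta=4-K(a)$.

For (C), take $N=y^2$ and $H=x^3y+\lambda xy^3$, with $b^2$ in place of $b$. At $(1,0,0)$ the $y$-derivative is 1, so $C$ is smooth. Here $\sigma_0=\sigma_1=1$ and $3\Delta=S=s(1,\lambda)$. Now apply Lemma 8(i). ∎

## 5. The exact Walsh transform

Use the data (6). The notations $\varepsilon$ and $\Delta$ then agree with those of Theorem 1. The two definitions of $W$ also agree, because $f_{a,b}(\bar x)=f_{a,b}(x)$. Expanding $H+\rho N^2$ shows that, for $c\neq0$,
$$F_c(v,z)=(\bar cv+c\bar v)z^2+v\bar vz+av\bar v\Big(\frac v{\bar c}+\frac{\bar v}c\Big).$$

Over the algebraic closure, $C$ is birational to $Y^2+Y=a(t+1/t)$. The substitution $x=at$, $y=xY+a^2$ turns this into $y^2+xy=x^3+a^4$. Hence $j(E_c)=a^{-4}$. By Lemma 10, the sign $e$ of Proposition 9 is $\varepsilon(c)$. Put
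$$\tau_c=1+\varepsilon(c)\,\delta\,\chi^{-1}(a).$$

The trinomial $\Pi$ comes from the tripling formula on this elliptic curve. We need only the following property, which we verify directly.

**Lemma 11.** Let $p\in\mathbb F_{q^2}^*$ and $c=\Pi(p)$. Then $c\ne0$, and $E_c$ has a rational flex over $[p]$ with constant $a^3/N(p)^2$. In particular, $\varepsilon(c)=\varepsilon(p)$.

*Proof.* Put $u=\bar p/p\in U$ and $A=u+a(u+u^{-1})^2$. Then $c=pA^2/a$, and
$$A+\bar A=u+u^{-1},\qquad \bar A+u^{-1}=a(A+\bar A)^2.\tag{7}$$
If $A=0$, the first relation gives $u=1$, and then $A=1$, a contradiction. So $c\ne0$.

Put $\alpha=a^2/(p\bar A)$. We claim that, as forms in $v$ and $\bar v$,
$$F_c(v,\alpha v+\bar\alpha\bar v)=\frac{a^3}{(p\bar p)^2}\,(\bar pv+p\bar v)^3.\tag{8}$$
On the left, the coefficient of $v^3$ is $\bar c\alpha^2=a^3\bar p/p^2$. By (7), the coefficient of $v^2\bar v$ is
$$c\alpha^2+\alpha+\frac a{\bar c}=\frac{a^2}{p\bar A^2}\big(aA^2+\bar A+u^{-1}\big)=\frac{a^3}p.$$
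Both agree with the right side, and the other two coefficients are their conjugates. This proves (8).

So the rational line $z=\alpha v+\bar\alpha\bar v$ meets $E_c$ three times at one point, which lies over $[p]$. The last assertion follows from Lemma 10. ∎

**Proof of Theorem 1.** The value $W(0)$ is given by (4). Let $c=\Pi(p)$ with $p\ne0$. Lemmas 10 and 11 and Proposition 9(i) give
$$\widehat\Phi(c)=q\,\varepsilon(p)\,\chi(N(p))\,\tau_c.\tag{9}$$

We have $\Pi(tp)=t\Pi(p)$ for $t\in k^*$. So distinct preimages of $c$ lie on distinct punctured lines, and they give distinct flexes of $E_c$. By Proposition 9(i), $\#\Pi^{-1}(c)\le|\tau_c|^2$. Write $I=\Pi(\mathbb F_{q^2}^*)$. Parseval's identity gives
$$q^2-1=\frac1{q^2}\sum_c|\widehat\Phi(c)|^2\ \ge\ \sum_{c\in I}|\tau_c|^2\ \ge\ \sum_{c\in I}\#\Pi^{-1}(c)=q^2-1.$$
Equality holds throughout, so
$$\widehat\Phi(c)=0\quad(c\notin I),\qquad\#\Pi^{-1}(c)=|\tau_c|^2\quad(c\in I).\tag{10}$$

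For nonzero $c\notin I$, (5) now gives $W(c)=\Delta-q\varepsilon(c)/3$. For $c=\Pi(p)$, (5) and (9) give
$$W(c)=\Delta+\frac{q\,\varepsilon(p)}3\Big(4\operatorname{Re}\big(\chi(N(p)/\beta)\,\tau_c\big)-1\Big).\tag{11}$$
Inserting $\tau_c$ and using (2), we obtain
$$W(c)=\Delta+q\,\varepsilon(p)\,h\Big(\frac{N(p)}\beta\Big)+q\delta\left(h\Big(\frac{N(p)}{a\beta}\Big)+\frac13\right).$$
Since $b^{-1}=b^2$, we have $\varepsilon(p)h(N(p)/\beta)=(-1)^{f_{a,b^2}(p)}$. This is the stated formula.

If $\delta=0$, then $\tau_c=1$ for all $c$, so $\Pi$ is a permutation by (10). The formula for the dual is the case $\Delta=0$. ∎

**Proof of Corollary 2.** By (4), $\sum_{x\ne0}(-1)^{f_{a,b^2}(x)}=(q-1)(K-1)/3$. This settles the case $\delta=0$.

Now let $\delta\ne0$. By (1), exactly $n_\pm$ nonzero elements satisfy $\varepsilon=\pm\eta$. The map $\Pi$ preserves these two sets. On each punctured line, $\chi(N(p)/\beta)$ takes each cube root of unity equally often. So (10) and (11) give the following table. The three entries in its last column occur equally often.

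| Case | $\tau_c$ | Number of $c\in I$ | Values of $j$ |
|---|---|---|---|
| $\varepsilon=\eta$ | minus a cube root of 1 | $n_+$ | $-1,0,0$ |
| $\varepsilon=-\eta$, $a$ not a cube | $1-\chi^{-1}(a)$ | $n_-/3$ | $-1,0,1$ |
| $\varepsilon=-\eta$, $a$ a cube | $3$ | $n_-/9$ | $-2,1,1$ |

Every remaining $c\ne0$ has $\varepsilon(c)=-\eta$ and $j=0$. Adding the frequencies gives the result. ∎

## 6. Failure of hyper-bentness

We use Stickelberger's theorem, as Langevin and Leander [6] and the authors of [11] do. Let $\omega$ be the 2-adic Teichmüller character of $\mathbb F_{q^2}^*$. The theorem says that, for $0<j<q^2-1$, the 2-adic valuation of
$$\mathcal G(j)=\sum_{x\ne0}\omega^{-j}(x)(-1)^{\operatorname{Tr}x}$$
equals the binary weight of $j$.

**Proof of Theorem 5.** The exponent $2q-1$ is $1$ modulo $q-1$ and $-3$ modulo $q+1$. It is therefore prime to $q^2-1$. Let $g(x)=f_{a,b}(x^{2q-1})$. For $y\in k^*$ and $u\in U$,
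$$(-1)^{g(yu)}=h(\beta y^2)(-1)^{\operatorname{Tr}(au^6)}.$$

Put $d=(q-1)/3=(01\cdots0101)_2$ and $j=(d+3)q+(d-3)$. Adding or subtracting 3 changes the last four digits of $d$ to $1000$ or $0010$. So $j$ has weight $m-2$. Also $j\equiv2d\pmod{q-1}$ and $j\equiv-6\pmod{q+1}$. Since $u\mapsto u^6$ permutes $U$,
$$J:=\sum_{c\ne0}W_g(c)\omega^{-j}(c)=\mathcal G(j)\sum_{x\ne0}(-1)^{g(x)}\omega^j(x)=\mathcal G(j)\,J_1J_2,$$
where
$$J_1=\sum_{y\in k^*}h(\beta y^2)\omega^{2d}(y),\qquad J_2=\sum_{u\in U}(-1)^{\operatorname{Tr}(au)}\omega^{-1}(u).$$

The character $\omega^{2d}$ has order 3 on $k^*$. By (2), $J_1$ is $\frac23(q-1)$ times a root of unity, so it has valuation 1.

Next, $J_2=-2\sum_{u\in U,\ \operatorname{Tr}(au)=1}\omega^{-1}(u)$. Modulo 2, the last sum reduces to
$$\sum_{u\in U}\operatorname{Tr}(au)u^{-1}=\sum_{i=0}^{2m-1}a^{2^i}\sum_{u\in U}u^{2^i-1}=a\ne0,$$
because 2 has order $2m$ modulo $q+1$. So $J_2$ has valuation 1, and $J$ has valuation exactly $m$.

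If $g$ were bent, then $J=-2q\sum_{c\ne0,\ \tilde g(c)=1}\omega^{-j}(c)$ would have valuation at least $m+1$. Hence $g$ is not bent. ∎

The restriction $m\ge4$ is necessary. For $m=2$ we have $K(1)=4$, and the power permutations of $\mathbb F_{16}$ only permute the three bent functions $f_{1,b}$.

## 7. Inequivalence: proof of Theorem 6

Let $f$ be a Boolean function of degree at most $m$ on an $\mathbb F_2$-space $V$ of dimension $2m$. Write $D_vf(x)=f(x+v)+f(x)$. Then $\Omega(v_1,\dots,v_m)=D_{v_1}\cdots D_{v_m}f$ is an alternating $m$-linear form. Extend it to $V\otimes_{\mathbb F_2}\overline{\mathbb F}_2$. Equivalent functions have linearly isomorphic forms. A product of $m$ additive functions contributes their wedge product to $\Omega$, and we write wedge products as monomials.

For a plane $P$ with basis $u,w$ in the extended space, put $\Omega_P=\Omega(u,w,\cdot,\dots,\cdot)$. To compute $\Omega_P$, delete two factors $Z,Z'$ from each monomial of $\Omega$ in all possible ways, and multiply by
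$$[Z,Z']=Z(u)Z'(w)+Z(w)Z'(u).$$
Call $P$ *null* if $\Omega_P=0$. Call it *simple* if $\Omega_P$ is zero or a wedge product of linear forms. We prove three statements, which together imply the theorem.

**Step 1. Maiorana–McFarland functions, and functions of degree $m$ that are constant on punctured lines, have null planes.**

A Maiorana–McFarland function satisfies $D_uD_wf=0$ for all $u,w$ in some $m$-dimensional subspace (Dillon [2]; see also [9]). This gives a null plane.

On $k^2$ use the coordinates $X_i=x^{2^i}$ and $Y_i=y^{2^i}$, for $0\le i<m$. The reduced polynomial of a function constant on punctured lines has only terms $x^sy^t$ with $q-1\mid s+t$. The terms of degree $m$ have $s+t=q-1$, so each contains exactly one of $X_0,Y_0$. The coordinate plane dual to $X_0,Y_0$ is therefore null.

**Step 2. Type (A) has no null plane, and it has two distinct simple planes with a common line.**

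Use the coordinates $Z_s=x^{2^s}$ for $s\in\mathbb Z/2m$, with dual basis $(e_s)$. The monomials of $\Omega$ are indexed by the $2m$ cyclic intervals of length $m$, the set of even indices, and the set of odd indices. For the planes spanned by $e_0,e_m$ and by $e_0,e_{m-1}$, the form $\Omega_P$ is a single monomial. So these two planes are simple.

Suppose $P$ is null. We show that $[Z_s,Z_t]=0$ for all $s\ne t$, which contradicts the independence of $u$ and $w$.

* Let $s,t$ have the same parity. Delete them from their parity class. The remaining set lies in no other index set, because an interval has only $m/2<m-2$ indices of each parity. So $[Z_s,Z_t]=0$.
* Let $s,t$ be at odd cyclic distance at most $m-3$. Delete them from an interval that contains both in its interior. The remaining set contains both endpoints, so it lies in no other index set. Again $[Z_s,Z_t]=0$.
* Let $s,t$ be at distance $m-1$, so that they are the endpoints of an interval. Its interior lies in just two other index sets, namely the two neighbouring intervals. These contribute brackets at distance 1, which vanish by the previous case. So $[Z_s,Z_t]=0$.

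**Step 3. Type (B) has no null plane, and distinct simple planes meet only in $0$.**

Put $a_i=a^{2^i}$. Then
$$\Omega=\sum_i a_i\Big(X_i\prod_{l\ne i}Y_l+Y_i\prod_{l\ne i}X_l\Big)+\nu\Big(\prod_iX_i+\prod_iY_i\Big)+b\prod_{i\text{ even}}X_iY_i+b^2\prod_{i\text{ odd}}X_iY_i.$$

The monomials that occur in a nonzero wedge product of linear forms correspond to the column bases of a matrix. They therefore satisfy the exchange property: given two of them, any factor of the first that is absent from the second can be replaced by a factor of the second, giving another monomial that occurs. In particular, any two are joined by a chain of single exchanges.

Let $P$ be simple, and suppose $[Y_i,Y_j]\ne0$. Choose two further indices $l,l'$, and let $T$ be the product of the $Y$'s at the remaining $m-4$ indices. Both $X_lY_{l'}T$ and $Y_lX_{l'}T$ occur in $\Omega_P$, with coefficients $a_l[Y_i,Y_j]$ and $a_{l'}[Y_i,Y_j]$. Exchanging $Y_{l'}$ shows that $X_lY_lT$ or $X_lX_{l'}T$ occurs. For $m\ge8$, neither divides a monomial of $\Omega$. Hence all $[Y_i,Y_j]$ vanish, and by symmetry so do all $[X_i,X_j]$.

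It follows that $P$ has a basis $u,w$ with $Y_i(u)=0$ and $X_i(w)=0$ for all $i$. Put $u_i=X_i(u)$ and $w_i=Y_i(w)$. Then $\Omega_P$ is the sum of three parts:

* a part in the $Y$'s alone, with coefficients $a_iu_iw_j+a_ju_jw_i$ for $i<j$;
* a part in the $X$'s alone, with coefficients $a_iw_iu_j+a_jw_ju_i$ for $i<j$;
* a mixed part, coming from the last two monomials of $\Omega$, with $m/2-1$ factors of each kind.

A single exchange cannot pass from one part to another, so at most one part is nonzero. In particular, one of the first two parts vanishes. This forces $(u_i)$ and $(w_i)$ to have the same support. For $i$ in this support we have $[X_i,Y_i]\ne0$, so the mixed part is nonzero. Thus $P$ is not null.

The first part must now vanish, so $(w_i)$ is proportional to $(a_iu_i)$. Hence either of $u,w$ determines $P$. Any nonzero vector of $P$ determines one of them up to a scalar, by projection to the $X$- or $Y$-coordinates. So distinct simple planes meet only in $0$. ∎

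Theorem 6 excludes the Desarguesian spread, on which Mesnager's proof for odd $m$ rests. It does not decide whether $f_{a,b}$ arises from some other partial spread.
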